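\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MM}{$2\times$MDS}
\newcommand{\MH}{$1\frac12\times$MDS}
\newcommand{\ov}{\overline}

\title{Equitable partitions with the smallest eigenvalue\\ in the Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Bespalov proved that every maximum independent set (MDS code) in a Doob graph $D(m,n)$ is semilinear or reducible. We extend this characterization to all unbalanced equitable $2$-partitions with the smallest eigenvalue. The new case, which they posed as a problem, is that of the quotient matrix $\left[\begin{smallmatrix}m&5m\\3m&3m\end{smallmatrix}\right]$ in $D(m,0)$. We show that all such partitions arise from $Z_4$-linear ones by switching, and that their number is $16\cdot12^{m-1}(3\cdot2^{4^{m-1}}-4)$. For balanced partitions, the conclusion is false in every diameter greater than $2$. We also prove that any two disjoint MDS codes extend to a latin coloring, describe the equitable partitions with more than two cells and the same eigenvalues, and give an exact recurrence for the number of MDS codes.
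\end{abstract}

\section{Introduction}

This paper describes the unbalanced equitable $2$-partitions with the smallest eigenvalue in the Doob graphs. The Doob graph $D(m,n)$ is the Cartesian product of $m$ Shrikhande graphs and $n$ complete graphs of order $4$. It has diameter $d=2m+n$, degree $3d$, and smallest eigenvalue $-d$. We allow $m=0$, which gives the Hamming graph $H(n,4)$.

The best known cells of such partitions are the maximum independent sets, called (distance-$2$) MDS codes. Every MDS code is semilinear or reducible. This was proved by Krotov and Potapov \cite{KP} for $m=0$ and by Krotov and Bespalov \cite{KB} for all $m$. Two more classes with the same eigenvalue are considered in \cite{KB}: the \MM{} codes, of density $1/2$, and the \MH{} codes, of density $3/8$. The characterization of both classes is left open there, as is the question whether a bipartite \MM{} code always has a bipartite complement. Other completely regular codes in the Doob graphs are studied in \cite{Bes,BK}; we know of no earlier solution of these problems.

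Our main goal is to find how far the theorem of \cite{KB} extends among the equitable $2$-partitions with the eigenvalue $-d$. It holds for all unbalanced partitions, and in the new case the alternative ``reducible'' is not needed. It fails for the balanced ones whenever $d\ge3$. The results are stated in Section~\ref{s:res}, and the main theorem is proved in Sections~\ref{s:key} and~\ref{s:proof}. For comparison, the $12$-cube, which covers $D(2,0)$, has $103$ inequivalent partitions with the quotient matrix of a \MH{} code in $D(2,0)$; they were found by computer \cite{K12}.

In Section~\ref{s:mds}, we return to the MDS codes. We answer the question on complements, starting from Potapov's theorem \cite{Pot} for $m=0$, and we replace the asymptotic count of \cite{KB} by an exact one. Section~\ref{s:bal} treats the balanced case. Notation and constructions are collected in Sections~\ref{s:pre} and~\ref{s:lin}.

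\section{Preliminaries}\label{s:pre}

The complete graph $K$ has the vertex set $Z_2^2$. We realize the \emph{Shrikhande graph} $\Sh$ on the group $V$ of the triples from $Z_4^3$ with zero sum; two triples are adjacent if they differ in all three positions. This is the Cayley graph with the connecting set $\{\pm e_1,\pm e_2,\pm e_3\}$, where
\[
e_1=211,\qquad e_2=121,\qquad e_3=112,\qquad e_1+e_2+e_3=0.
\]
An edge $\{x,x+e_j\}$ has \emph{direction} $j$. Every triangle has one edge of each direction. The permutations of positions and the negation generate a group $\Gamma$ of $12$ automorphisms.

Let $\tau_j(x)$ be the $j$th entry of $x$, and put $\lambda_j=\tau_{j+1}-\tau_{j+2}$, with indices modulo $3$. Then $\lambda_j\equiv\tau_j \pmod 2$, and $(\lambda_1,\lambda_2,\lambda_3)$ maps $V$ bijectively onto $V$. A \emph{$j$-row} is a level set of $\tau_j$. A \emph{$j$-line} is a level set of $\lambda_j$, that is, a coset of $\langle e_j\rangle$; it induces a $4$-cycle. A \emph{block} is a coset of $2V$. Rows and blocks are independent sets of size $4$. Two rows, or two lines, of different directions have exactly one common vertex.

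We write $\times$ for the Cartesian product, $\chi_C$ for the characteristic function of a set $C$, and $\ov C$ for its complement. A \emph{fiber} of $D(m,n)$ is a subgraph obtained by fixing all coordinates but one. For $C\subset\Sh\times G$ and $z\in G$, put $C_z=\{x\mid (x,z)\in C\}$. Two sets are \emph{equivalent} if a graph automorphism maps one to the other.

Let $E(G)$ be the eigenspace of the smallest eigenvalue of $G$. Then $E(G'\times G'')=E(G')\otimes E(G'')$. So a function belongs to $E(D(m,n))$ if and only if its restriction to each fiber $F$ belongs to $E(F)$. We call a set $C$ of density $\rho$, $0<\rho<1$, an \emph{extremal code} if $\chi_C-\rho\in E(D(m,n))$. This says exactly that $(C,\ov C)$ is an equitable partition whose quotient matrix has the eigenvalues $3d$ and $-d$.

The space $E(K)$ consists of the functions with zero sum. The adjacency matrix of $\Sh$ is $J+2I-N_1-N_2-N_3$, where $N_j$ is the matrix of the relation ``to lie in the same $j$-row''. Hence $E(\Sh)$ consists of the functions with zero sum in the span of the rows. This span is the orthogonal sum
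\[
W_0\oplus W_1\oplus W_2\oplus W_3,
\]
where $W_0$ consists of the functions constant on blocks, and $W_j$ of the functions $\psi(\tau_j)$ with $\psi(a+2)=-\psi(a)$.

Define $s:Z_4\to\{\pm1\}$ by $s(0)=s(1)=-1$, $s(2)=s(3)=1$. For $\theta\in Z_4^3$, put
\[
B_\theta=\{x\in V\mid s_1+s_2+s_3>0\},\qquad\text{where } s_j=s(\tau_j(x)-\theta_j).
\]
Then
\begin{equation}\label{eq:B}
\chi_{B_\theta}=\tfrac12+\tfrac14(s_1+s_2+s_3-s_1s_2s_3),\qquad s_j\in W_j,\quad s_1s_2s_3\in W_0 .
\end{equation}
In particular, $B_\theta$ is an extremal code and determines $\theta$. We have $B_{\theta+v}=B_\theta+v$ for $v\in V$, $B_{\theta+222}=\ov{B_\theta}$, and
\begin{equation}\label{eq:B01}
B_{000}=\{022,233,323,332,202,220\},\qquad B_{100}=\{022,233,323,332,013,031\}.
\end{equation}
So $|B_\theta|=6$ if $\theta_1+\theta_2+\theta_3\in\{0,1\}$, and $|B_\theta|=10$ otherwise.

The next lemma is a special case of the classification for Latin-square graphs in \cite{BCGG}. We give a direct proof.

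\begin{lemma}\label{l:sh}
An extremal code in $\Sh$ is either a disjoint union of rows and blocks or one of the sets $B_\theta$.
\end{lemma}
\begin{proof}
Write $\chi_C=w_0+\sum_j\psi_j(\tau_j)$, with the terms in $W_0,\ldots,W_3$. On a block, the last three terms are multiples of the three nontrivial characters of $2V\cong Z_2^2$. Hence their absolute values are $(\frac14,\frac14,\frac14)$ if $C$ meets the block in an odd number of vertices, and $(0,0,0)$ or a permutation of $(\frac12,0,0)$ otherwise. The value $|\psi_j(\tau_j)|$ depends only on the parity of $\tau_j$, and any two blocks share the parity of some $\tau_j$. So the four intersections are all even or all odd.

In the even case, if $\psi_j(a)=\frac12$, then $C$ coincides with the row $\tau_j=a$ on the two blocks that meet this row. Every block not accounted for in this way lies in $C$ or in $\ov C$. In the odd case, $4\psi_j(a)=s(a-\theta_j)$ for some $\theta$, and $w_0$ takes values in $\{\frac14,\frac34\}$. Thus $C=B_\theta$.
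\end{proof}

It follows that an extremal code in $D(m,n)$ has density $\frac14$, $\frac38$, $\frac12$, $\frac58$, or $\frac34$, and that $\frac38$ and $\frac58$ require $n=0$. The codes of density $\frac14$ are the \emph{MDS codes}, and those of density $\frac12$ are the \emph{\MM{} codes} \cite[Proposition~3]{KB}. In $\Sh$, the MDS codes are the rows and the blocks. The codes of density $\frac38$ are the \emph{\MH{} codes}; their quotient matrix is $\left[\begin{smallmatrix}m&5m\\3m&3m\end{smallmatrix}\right]$. A \emph{latin coloring} of $G=D(m,n)$ is a proper coloring $G\to K$. The graphs of the latin colorings are exactly the MDS codes in $K\times G$.

A \emph{sign function} is a $\pm1$-valued element of $E(G)$, that is, a function $2\chi_M-1$ for a \MM{} code $M$. A function $h$ on $\Sh$ \emph{alternates in direction $j$} if $h(x+e_j)=-h(x)$ for all $x$. By Lemma~\ref{l:sh}, there are two kinds of sign functions on $\Sh$.
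\begin{itemize}
\item The $6$ \emph{flat} ones, $\pm(-1)^{\tau_k}$, correspond to unions of two blocks. Such a function alternates in both directions different from $k$.
\item The other $36$ correspond to the union of a $j$-row and a block, or of two $j$-rows with $\tau_j$ of different parity. Such a function alternates in direction $j$ only. Among its components in $W_1,W_2,W_3$, exactly the one in $W_j$ is nonzero. We say that it \emph{has direction $j$}.
\end{itemize}

A \MM{} code induces a $d$-regular subgraph. The words \emph{connected}, \emph{bipartite}, and \emph{component} refer to this subgraph. A \emph{multicomponent} is a nonempty union of components; equivalently, it is a nonempty subset of the code that induces a $d$-regular subgraph. We will need the following results.

\begin{lemma}[{\cite[Corollary~2, Lemmas~2 and~3, Proposition~1]{KB}}]\label{l:KB}
{\rm(a)} Two \MM{} codes with a common multicomponent are equal.

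{\rm(b)} For a \MM{} code $M$, the function $\chi_M$ is uniquely a modulo-$2$ sum of a constant and functions $\chi_{M_i}$, where the $M_i$ are \MM{} codes that avoid the zero vertex, their sets of coordinates partition the set of all coordinates, and each $M_i$ either is connected together with its complement or is a flat code in $\Sh$. If there are $k$ summands of the first kind and $l$ of the second, then $M$ and $\ov M$ have $2^{k+2l-1}$ components each.
\end{lemma}

\begin{lemma}[\cite{Pot}]\label{l:Pot}
In $H(n,4)$, the complement of a bipartite \MM{} code is bipartite.
\end{lemma}

\section{Linear and semilinear codes}\label{s:lin}

By a \emph{line} of $K$ we mean an edge; its direction is the difference of its ends. A \emph{box} in $D(m,n)$ is a product of lines, one in each factor. Boxes are \emph{parallel} if they are translates of each other, so a parallel class partitions $D(m,n)$ into $2^d$ boxes. A set \emph{alternates} on a box if it meets the box in one of its two bipartition classes. \emph{Switching} the box replaces this class by the other one.

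The difference of the two sets in \eqref{eq:B01} shows that a function equal to $\pm1$ alternately on a line, and to $0$ elsewhere, belongs to $E(\Sh)$. Taking tensor products, we get the same for boxes. Hence switching preserves the property of being an extremal code.

As in \cite{KB}, a \MM{} code is \emph{linear} if its sign function is, up to sign, a product of nontrivial real characters of the $m+n$ factors. An MDS code is \emph{semilinear} if it lies in a linear \MM{} code. Such MDS codes are obtained from one another by switching components of the linear code, which are parallel boxes. We call a \MH{} code \emph{linear} if it is equivalent to $\{x\mid x_1+\dots+x_m\in B_{000}\}$; this is the construction of \cite[Proposition~4]{KB}. A \MH{} or \MM{} code is \emph{semilinear} if it is obtained from a linear one by switching some pairwise parallel boxes.

A code is \emph{reducible} if it has the form
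\[
\{(z',z'')\in G'\times G''\mid (f(z'),z'')\in C'\},
\]
where the coordinates are split between two graphs $G'$, $G''$ of diameter at least $2$, $f$ is a latin coloring of $G'$, and $C'$ is an extremal code in $K\times G''$. For MDS codes, this is the definition of \cite{KB}.

Let $u_1=100$, $u_2=010$, $u_3=001$. Given $c\in V$, $\gamma_2,\ldots,\gamma_m\in\Gamma$, $p\in\{1,2,3\}$, and an arbitrary function $g:Z_4^{m-1}\to\{0,1\}$, consider the set
\begin{equation}\label{eq:S}
\{x\in D(m,0)\mid x_1\in B_{\theta(x_2,\ldots,x_m)}\},\qquad
\theta=c+\sum_{i=2}^m\gamma_ix_i+g\big(\lambda_p(\gamma_2x_2),\ldots,\lambda_p(\gamma_mx_m)\big)\,u_p .
\end{equation}
Replace $x_1-c$ by $x_1$ and $-\gamma_ix_i$ by $x_i$, and permute the positions. This shows that \eqref{eq:S} is equivalent, for a suitable $g$, to
\[
C_g=\{x\mid x_1+\dots+x_m\in B_{g(\lambda_1(x_2),\ldots,\lambda_1(x_m))u_1}\}.
\]

\begin{lemma}\label{l:count}
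The sets \eqref{eq:S} are semilinear \MH{} codes. Their number is
\[
16\cdot12^{m-1}\big(3\cdot2^{4^{m-1}}-4\big).
\]
\end{lemma}
\begin{proof}
All fibers of $C_0$ are translates of $B_{000}$, so $C_0$ is a \MH{} code. By \eqref{eq:B01}, $B_{100}$ is obtained from $B_{000}$ by switching the line $\lambda_1=2$. Hence $C_g$ is obtained from $C_0$ by switching the boxes $\{x\mid\lambda_1(x_i)=a_i,\ i=1,\ldots,m\}$ with $\sum a_i=2$ and $g(a_2,\ldots,a_m)=1$.

The set \eqref{eq:S} determines the map $\theta$. Constant functions $g$ give $32\cdot12^{m-1}$ affine maps $\theta$. If $g$ is not constant, then $\theta_1+\theta_2+\theta_3$ takes exactly the values $0$ and $1$, so it is not affine. Then $\theta_p$ is the only non-affine entry of $\theta$, and $\theta$ determines $p$, $c$, all $\gamma_i$, and $g$. This gives $3\cdot16\cdot12^{m-1}(2^{4^{m-1}}-2)$ further codes.
\end{proof}

\section{Main results}\label{s:res}

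The starting point is \cite[Theorem~1, Corollary~1]{KB}: every MDS code in $D(m,n)$ is semilinear or reducible, and the number $N(m,n)$ of MDS codes satisfies
\begin{equation}\label{eq:asym}
N(m,n)=2\cdot3^{m+n}\cdot2^{2^{d-1}}(1+o(1)),\qquad d\to\infty .
\end{equation}
Since complements of extremal codes are extremal, the following theorem covers every unbalanced equitable $2$-partition with the smallest eigenvalue.

\begin{theorem}\label{th:main}
Every extremal code of density less than $1/2$ in $D(m,n)$ is semilinear or reducible. If it is not an MDS code, then $n=0$ and it is one of the semilinear codes \eqref{eq:S}.
\end{theorem}

\begin{corollary}
The graph $D(m,0)$ has exactly $16\cdot12^{m-1}(3\cdot2^{4^{m-1}}-4)$ \MH{} codes.
\end{corollary}

The restriction on the density cannot be removed.

\begin{theorem}\label{th:bal}
If $d\ge3$, then $D(m,n)$ has a \MM{} code that is neither semilinear nor reducible. The proportion of such codes among all \MM{} codes tends to $1$ as $d\to\infty$.
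\end{theorem}

The bipartite \MM{} codes, however, all come from latin colorings, and hence from MDS codes in $D(m,n+1)$.

\begin{theorem}\label{th:ext}
In $D(m,n)$, the complement of a bipartite \MM{} code is bipartite. In other words, any two disjoint MDS codes are color classes of a latin coloring.
\end{theorem}

\begin{corollary}\label{c:cells}
The equitable partitions of $D(m,n)$ with at least three cells and with no eigenvalues other than $3d$ and $-d$ are exactly the following:
\begin{itemize}
\item[\rm(a)] the latin colorings;
\item[\rm(b)] the latin colorings with two colors merged;
\item[\rm(c)] for $n=0$, the partitions equivalent to $(C_g,\,R,\,\ov{C_g\cup R})$, where $R=\{x\mid\tau_1(x_1+\dots+x_m)=1\}$.
\end{itemize}
\end{corollary}

To state the exact form of \eqref{eq:asym}, let $I(m,n)$ be the number of connected bipartite \MM{} codes in $D(m,n)$ that avoid the zero vertex. Define the numbers $P_r(m,n)$ by
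\begin{equation}\label{eq:P}
\sum_{m+n\ge1}P_r(m,n)\frac{u^mv^n}{m!\,n!}
=2\sum_{k+l\ge1}r^{2^{k+2l-1}}\,\frac{\mathcal I^k}{k!}\,\frac{(3u)^l}{l!},
\qquad
\mathcal I=\sum_{m+n\ge1}I(m,n)\frac{u^mv^n}{m!\,n!}.
\end{equation}

\begin{theorem}\label{th:num}
For $m+n\ge1$,
\[
N(m,n+1)=P_4(m,n),\qquad N(m+1,n)=3P_{16}(m,n)-2P_4(m,n).
\]
These relations determine all $N(m,n)$ from $N(1,0)=16$ and the numbers $N(0,n)$, which are given by the recurrence of \cite{PK}.
\end{theorem}

For example, from $N(0,2)=24$, $N(0,3)=576$, and $N(0,4)=55296$ we get
\[
\begin{array}{lll}
N(1,1)=240,& N(1,2)=16128,& N(1,3)=11377152,\\
N(2,0)=5856,& N(2,1)=3707136,& N(3,0)=231993326592.
\end{array}
\]

\section{A key proposition}\label{s:key}

The proof of Theorem~\ref{th:main} reduces to the following statement on maps that are additive up to an error in $\{0,1\}$.

\begin{proposition}\label{p:key}
Let $A=Z_4^r$, and let $\vartheta_1,\vartheta_2,\vartheta_3:A\to Z_4$ satisfy
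\[
\vartheta_1(a_1)+\vartheta_2(a_2)+\vartheta_3(a_3)\in\{0,1\}\qquad\text{whenever } a_1+a_2+a_3=0 .
\]
Then there are a homomorphism $\alpha:A\to Z_4$, a triple $(c_1,c_2,c_3)\in V$, an index $p$, and a function $g:A\to\{0,1\}$ such that $\vartheta_j=\alpha+c_j$ for $j\ne p$ and $\vartheta_p=\alpha+c_p+g$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of triples from $A^3$ with zero sum. For $a\in\Omega$, let $F(a)$ be the \emph{integer} $0$ or $1$ that represents $\sum_j\vartheta_j(a_j)$. For all $b,b'\in A$,
\begin{multline}\label{eq:hex}
F(a)+F\big(a+(b,\,b'-b,\,-b')\big)+F\big(a+(b',\,-b,\,b-b')\big)\\
=F\big(a+(0,\,b'-b,\,b-b')\big)+F\big(a+(b',\,0,\,-b')\big)+F\big(a+(b,\,-b,\,0)\big).
\end{multline}
Indeed, each $\vartheta_j$ is evaluated at the same three arguments on both sides, so the sides are congruent modulo $4$. Both lie between $0$ and $3$, so they are equal.

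Let $\mu$ be the mean of $F$ on $\Omega$, and let $\phi_j(b)\in[0,1]$ be its mean on the triples with $a_j=b$. Averaging \eqref{eq:hex} over $b$ and $b'$ gives
\[
F(a)+2\mu=\phi_1(a_1)+\phi_2(a_2)+\phi_3(a_3).
\]
So the maps $\eta_j=\vartheta_j-\phi_j$ from $A$ to $\mathbb R/4\mathbb Z$ have constant sum $\sum_j\eta_j(a_j)$ on $\Omega$. Put $\alpha_j=\eta_j-\eta_j(0)$. Then $\alpha_1(b)+\alpha_2(b')+\alpha_3(-b-b')=0$ for all $b,b'$. Setting $b=0$ or $b'=0$, we find that $\alpha_1=\alpha_2=\alpha_3$ is a homomorphism $\alpha$. Since $4A=0$, its values lie in $\mathbb Z/4\mathbb Z$.

It follows that any two values of $\phi_j$ differ by an integer. So $\phi_j$ is either constant or takes exactly the values $0$ and $1$. Suppose that $\phi_1$, say, is not constant. Then $F$ is identically $0$ for one value of $a_1$ and identically $1$ for another. Hence $0<\phi_2,\phi_3<1$ everywhere, and $\phi_2$, $\phi_3$ are constant.

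Thus there is $p$ such that $\phi_j$ is constant for both $j\ne p$. For these $j$ we have $\vartheta_j=\alpha+c_j$ with $c_j=\vartheta_j(0)$. Choose $c_p$ so that $c_1+c_2+c_3=0$. Then $\vartheta_p(a_p)-\alpha(a_p)-c_p=F(a)\in\{0,1\}$ for all $a\in\Omega$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We begin with two facts about triples of sign functions on $\Sh$.

\begin{lemma}\label{l:prod}
Let $h_1,h_2,h_3$ be sign functions on $\Sh$ whose product equals $-1$ exactly on an MDS code. Then none of them is flat, and their directions are pairwise different.
\end{lemma}
\begin{proof}
Suppose that none of them has direction $3$. Then each alternates in direction $1$ or $2$. A function that alternates in direction $1$ is $(-1)^{\lambda_2}$ times a function of $\lambda_1$, and symmetrically for direction $2$. Hence $h_1h_2h_3=F_1(\lambda_1)F_2(\lambda_2)$ with $F_1,F_2:Z_4\to\{\pm1\}$.

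The mean of $h_1h_2h_3$ is $\frac12$. It is the product of the means of $F_1$ and $F_2$, which lie in $\{0,\pm\frac12,\pm1\}$. So one of $F_1,F_2$ is constant, and $h_1h_2h_3$ equals $-1$ exactly on a line. But a line is not independent. Therefore direction $3$ occurs, and by symmetry so do directions $1$ and $2$.
\end{proof}

\begin{lemma}\label{l:sum}
Let $h,h',h''$ be non-flat sign functions on $\Sh$ whose sum is $\pm1$-valued. If $h$ and $h'$ have different directions, then $h''=-h$ or $h''=-h'$.
\end{lemma}
\begin{proof}
The sum is a sign function, so at most one of its components in $W_1,W_2,W_3$ is nonzero. Hence the three directions are not all different. Let $h$ and $h''$ have direction $j$, say, and let $h'$ have direction $k\neq j$. On each $j$-line, $h''=h$ or $h''=-h$. If $h''=h$ on some $j$-line, then $h'=-h$ there, so $h'$ alternates on this line. The line meets every $k$-line, and $h'$ alternates in direction $k$. So $h'$ alternates in direction $j$ as well, a contradiction.
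\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For MDS codes, the statement is \cite[Theorem~1]{KB}. By Lemma~\ref{l:sh}, it remains to show that a \MH{} code $C$ in $D(m,0)$ has the form \eqref{eq:S}. For $m=1$ this is part of that lemma, so let $m\ge2$.

Write the vertices as $(t,z)$, where $t=x_1$ and $z=(x_2,\ldots,x_m)$. We have $C_z=B_{\theta(z)}$ for a map $\theta$ with
\begin{equation}\label{eq:01}
\theta_1(z)+\theta_2(z)+\theta_3(z)\in\{0,1\}.
\end{equation}
Put $H_j(t,z)=s(\tau_j(t)-\theta_j(z))$. The function $\chi_C-\frac38$ belongs to $E(\Sh)\otimes E(\Sh^{m-1})$. Project the first factor onto $W_1,W_2,W_3,W_0$ and use \eqref{eq:B}. We find that, for each fixed $t$, the functions $H_1$, $H_2$, $H_3$, and $H_1H_2H_3-\frac12$ belong to $E(\Sh^{m-1})$. So the $H_j(t,\cdot)$ are sign functions, and their product equals $-1$ exactly on an MDS code.

\smallskip
\emph{Step 1. For each fiber of $\Sh^{m-1}$, there is a permutation $\pi$ of $\{1,2,3\}$ such that the restriction of $H_j(t,\cdot)$ to the fiber has direction $\pi(j)$ for all $t$.}

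By Lemma~\ref{l:prod}, for each $t$ the three restrictions are non-flat and have different directions. The function $H_j(t,\cdot)$ depends on $t$ only through $\tau_j(t)$, and any two entries of $t$ can be prescribed freely. So, for $j\ne k$, a direction that occurs for $H_j$ and some $t$ never occurs for $H_k$. Three disjoint nonempty subsets of $\{1,2,3\}$ are singletons, which proves the claim.

In particular, adding $e_{\pi(j)}$ to the free coordinate of the fiber adds $2$ to $\theta_j$.

\smallskip
\emph{Step 2. If, for each coordinate of $z$, all fibers in this coordinate have the same permutation $\pi$, then $C$ has the form \eqref{eq:S}. In particular, the theorem holds for $m=2$.}

After permuting the positions in each of $x_2,\ldots,x_m$, we may assume that all the permutations are trivial. Since $\tau_j(e_j)=2$, the function $\theta_j(z)-\sum_{i\ge2}\tau_j(x_i)$ does not change when $e_j$ is added to any $x_i$. Hence
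\[
\theta_j(z)=\sum_{i=2}^m\tau_j(x_i)+\vartheta_j\big(\lambda_j(x_2),\ldots,\lambda_j(x_m)\big)
\]
for some $\vartheta_j:Z_4^{m-1}\to Z_4$. As $z$ varies, the arguments of $\vartheta_1,\vartheta_2,\vartheta_3$ run through all triples with zero sum. By \eqref{eq:01}, Proposition~\ref{p:key} applies. Write the resulting homomorphism as $\alpha(a_2,\ldots,a_m)=\sum\alpha_ia_i$.

For $j\ne p$, the restriction of $\theta_j$ to a fiber in the $i$th coordinate is $\tau_j+\alpha_i\lambda_j$ plus a constant. For $\alpha_i=0,1,2,3$, the map $\tau_j+\alpha_i\lambda_j$ equals $\tau_j$, $2\tau_{j+2}$, $-\tau_j$, $2\tau_{j+1}$, respectively. If $\alpha_i$ were odd, then $H_j(t,\cdot)$ would be flat on this fiber, contrary to Step~1. So every $\alpha_i$ is even, and
\[
\theta=c+\sum_{i=2}^m\pm x_i+g\big(\lambda_p(x_2),\ldots,\lambda_p(x_m)\big)u_p .
\]
This is of the form \eqref{eq:S}.

\smallskip
\emph{Step 3. The hypothesis of Step~2 always holds.}

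Fix all coordinates of $z$ except two, called $x$ and $y$. Let $\pi_y$ be the permutation of the fiber in the coordinate $x$ at a given value of $y$. By connectedness, it suffices to show that $\pi_y=\pi_{y'}$ for adjacent $y$, $y'$. Call the edge $\{y,y'\}$ \emph{mixed} if $\pi_y\ne\pi_{y'}$. Then the set $J=\{j\mid\pi_y(j)\ne\pi_{y'}(j)\}$ has at least two elements. Call an edge $\{v,w\}$ \emph{$J$-reversing} if $\theta_j(x,w)=\theta_j(x,v)+2$ for all $x$ and all $j\in J$.

\begin{itemize}
\item[$(*)$] \emph{If $\{y,y'\}$ is mixed, with the set $J$, and $w$ is a common neighbor of $y$ and $y'$, then one of the edges $\{y,w\}$, $\{y',w\}$ is $J$-reversing and the other is mixed.}
\end{itemize}

To prove $(*)$, take $j\in J$ and any $t$. For each $x$, the function $H_j(t,x,\cdot)$ alternates in some direction, so it is not constant on the triangle $\{y,y',w\}$. Therefore Lemma~\ref{l:sum} applies to $H_j(t,\cdot,y)$, $H_j(t,\cdot,y')$, $H_j(t,\cdot,w)$. It gives $H_j(t,\cdot,w)=-H_j(t,\cdot,v)$ for some $v\in\{y,y'\}$, and $v$ is determined by the equality $\pi_v(j)=\pi_w(j)$. Thus, at each $j\in J$, the permutation $\pi_w$ agrees with $\pi_y$ or with $\pi_{y'}$. For permutations of three elements, this forces $\pi_w\in\{\pi_y,\pi_{y'}\}$. So $v$ is the same for all $j\in J$ and all $t$, and $(*)$ follows.

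Now fix $x$ as well, and apply the case $m=2$ to the section of $C$ in the coordinates $t$ and $y$. After relabeling the values of $y$ by an automorphism of $\Sh$, we have on this section
\[
\theta(y)=y+\varepsilon(y)u_p,
\]
where $\varepsilon:V\to\{0,1\}$ is constant on the $p$-lines. For $j\ne p$, the entry $\theta_j=\tau_j$ changes by $2$ only along edges of direction $j$. Hence a $J$-reversing edge with $|J|\ge2$ has a direction $k\ne p$, and $J=\{p,k\}$.

Suppose that a mixed edge exists. In a triangle on this edge, the edge of direction $p$ is not the reversing edge of $(*)$, so it is mixed. Thus there is a mixed edge $\{y,y'\}$ with $y'=y+e_p$. By $(*)$, its set $J$ is $\{p,k\}$ for some $k\neq p$, and in both triangles on $\{y,y'\}$ the edge of direction $k$ is $J$-reversing. These two edges are $\{y,y-e_k\}$ and $\{y',y'+e_k\}$. Since $\tau_p(e_k)=1$, the change of $\theta_p$ along them gives
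\[
-1+\varepsilon(y-e_k)-\varepsilon(y)\equiv2,\qquad 1+\varepsilon(y'+e_k)-\varepsilon(y')\equiv2\pmod4 .
\]
So $\varepsilon(y)=1$ and $\varepsilon(y')=0$. This is impossible, because $y$ and $y'$ lie on the same $p$-line.
\end{proof}

\section{MDS codes and latin colorings}\label{s:mds}

The case $C'=C$ of the next lemma is contained in the proof of \cite[Theorem~1]{KB}, and we follow that argument.

\begin{lemma}\label{l:dir}
Let $C$ and $C'$ be equal or disjoint MDS codes in $\Sh\times G$, where $G=D(m-1,n)$. If some $C_z$ is a $j$-row, then every $C'_z$ is a $j$-row or a block.
\end{lemma}
\begin{proof}
If $G$ has one vertex, this is clear. Otherwise, let $R=C_{z_0}$ be a $j$-row, and let $x_0\in R$. The set $Y=R\cup(R+e_j)$ is a parity class of $\tau_j$. Define
\[
L=C\cup(C+e_j),\qquad M=\{z\mid(x_0,z)\in L\},\qquad T=(Y\times M)\cup(\ov Y\times\ov M),
\]
where $e_j$ is added to the first coordinate. All three are \MM{} codes.

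Let $Z$ be the set of those $z$ for which $C_z$ is $R$ or $R+e_j$; then $Z\subset M$. If $z\in Z$ is adjacent to $z'\in M$, then $C_{z'}$ meets $Y$ and is disjoint from the row $C_z$. The only such row or block is $Y\setminus C_z$. So $Z$ is a multicomponent of $M$, and $Y\times Z$ is a multicomponent of both $T$ and $L$. By Lemma~\ref{l:KB}(a), $L=T$. Hence every $C_z$ lies in $Y$ or in $\ov Y$, which proves the lemma for $C'=C$.

Now let $C'$ be disjoint from $C$, and suppose that some $C'_z$ is a $k$-row with $k\neq j$. By the case just proved, no $C'_z$ is a $j$-row. For $z\in Z$, the set $C'_z$ avoids the $j$-row $C_z$, so it is a block in $\ov Y$. Thus $C'\cup(C'+e_j)$ contains the multicomponent $\ov Y\times Z$ of $\ov T$, and therefore equals $\ov T$. But a $k$-row lies neither in $Y$ nor in $\ov Y$, a contradiction.
\end{proof}

\subsection{Extension to a latin coloring}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
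We use induction on $m$; the base is Lemma~\ref{l:Pot}. Let $M=C\cup C'$, where $C$ and $C'$ are disjoint MDS codes in $\Sh\times G$. By Lemma~\ref{l:dir}, we may assume that all $C_z$ and $C'_z$ are $1$-rows or blocks. Then $C$ and $C'$ are invariant under adding $2e_1$ to the first coordinate.

Let $Q$ be the graph on $Z_4\times Z_2$ in which distinct $(a,b)$ and $(a',b')$ are adjacent if $a-a'\in\{0,\pm1\}$. Define $\varphi:\Sh\to Q$ and $\varphi':K\times K\to Q$ by
\[
\varphi(x)=(\lambda_1(x),\ \tau_2(x)\bmod2),\qquad
\varphi'(a_1b_1,a_2b_2)=(\mathrm{gr}(a_1a_2),\ b_1+b_2),
\]
where $\mathrm{gr}$ sends $00,01,11,10$ to $0,1,2,3$. Each of these maps sends the edge set onto the edge set of $Q$. The map $\varphi$ identifies $x$ with $x+2e_1$. The map $\varphi'$ identifies $v$ with $v+\epsilon_1+\epsilon_2$, where $\epsilon_1=(01,00)$ and $\epsilon_2=(00,01)$. Extend both maps by the identity on $G$. A subset of $Q\times G$ is independent if and only if its preimage under $\varphi$, or under $\varphi'$, is independent.

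So $C=\varphi^{-1}(S)$ and $C'=\varphi^{-1}(S')$, and the preimages of $S$ and $S'$ under $\varphi'$ are disjoint MDS codes in $K\times K\times G=D(m-1,n+2)$. By induction, $L=\varphi'^{-1}(\ov{S\cup S'})$ is a bipartite \MM{} code. There are two cases.

(i) Some component $P$ of $L$ satisfies $(P+\epsilon_1)\cap L=\emptyset$. Then $P+\epsilon_1$ is a component of both $L+\epsilon_1$ and $\ov L$, so $L+\epsilon_1=\ov L$ by Lemma~\ref{l:KB}(a). Adding $\epsilon_1$ in $K\times K$ and adding $e_1$ in $\Sh$ both induce the translation of $Q$ by $(0,1)$. Hence $\ov M=M+e_1$, which is bipartite.

(ii) Every component of $L$ has a vertex $v$ with $v+\epsilon_1\in L$. Then $v$, $v+\epsilon_1$, $v+\epsilon_1+\epsilon_2$ is a path in $L$. So the translation by $\epsilon_1+\epsilon_2$, which preserves $L$, preserves each component and each of its two parts. Therefore a bipartition of $L$ is the preimage of a partition of $\ov{S\cup S'}$ into two independent sets. Their preimages under $\varphi$ form a bipartition of $\ov M$.
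\end{proof}

\subsection{Partitions with more than two cells}

\begin{proof}[Proof of Corollary~\ref{c:cells}]
A partition is equitable with no eigenvalues other than $3d$ and $-d$ if and only if all its cells are extremal codes. With at least three cells, the densities are $(\frac14,\frac14,\frac14,\frac14)$, $(\frac14,\frac14,\frac12)$, or $(\frac14,\frac38,\frac38)$. The first case is (a). The second is (b), by Theorem~\ref{th:ext}.

In the third case, let $R$ be the MDS code, and let the other cells $C$, $C'$ be given by maps $\theta$, $\theta'$ as in \eqref{eq:S}. Compare the $W_j$-components in $\chi_{C_z}+\chi_{C'_z}+\chi_{R_z}=1$. We see that $\theta'_j(z)-\theta_j(z)$ is odd if $R_z$ is a $j$-row, and equals $2$ otherwise. Since $\theta'(z)=\theta(z)+222$ contradicts \eqref{eq:01}, every $R_z$ is a row. By Lemma~\ref{l:dir}, we may assume that all of them are $1$-rows. With $F=\theta_1+\theta_2+\theta_3$, condition \eqref{eq:01} for $\theta$ and $\theta'$ now gives
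\[
\theta'=\theta+(1-2F,\,2,\,2).
\]

We claim that $p=1$ can be taken in \eqref{eq:S} for $C$. This is clear if $F$ is constant. Suppose that $F$ is not constant and that $p=2$, say. Then $\theta_2$ and $\theta'_2$ are not affine, so $\theta_1,\theta_3,\theta'_1,\theta'_3$ are affine. Let $\gamma_i'$ be the parameters of $\theta'$. We have $\tau_3\gamma'_i=\tau_3\gamma_i$ and $\tau_1\gamma'_i\equiv\tau_1\gamma_i\pmod 2$, which imply $\gamma'_i=\gamma_i$. So $\theta'_1-\theta_1=1-2F$ is constant, a contradiction.

Thus, up to equivalence, $C=C_g$ and $C'=\{x\mid\sum x_i\in B_{(1-g,2,2)}\}$. By \eqref{eq:B01}, each of the pairs $B_{000},B_{122}$ and $B_{100},B_{022}$ partitions the complement of the row $\tau_1=1$. This gives (c). It also shows that the two extremal codes $C_g$ and $R$ in (c) are disjoint, so the remaining cell is extremal as well.
\end{proof}

\subsection{The number of MDS codes}

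\begin{proof}[Proof of Theorem~\ref{th:num}]
Let $G=D(m,n)$, and let $c(M)$ denote the number of components of a \MM{} code $M$. In the decomposition of Lemma~\ref{l:KB}(b), the components of $M$ are Cartesian products of components of the codes $M_i$ or $\ov{M_i}$. By Theorem~\ref{th:ext}, $M$ is bipartite if and only if all $M_i$ are. Exactly three flat codes in $\Sh$ avoid zero, and they are bipartite. So \eqref{eq:P} says that
\[
P_r(m,n)=\sum_M r^{c(M)},
\]
where $M$ runs through the bipartite \MM{} codes in $G$. Each such $M$ contains exactly $2^{c(M)}$ MDS codes.

A latin coloring of $G$ is specified by the union $M$ of its first two color classes, an MDS code in $M$, and an MDS code in $\ov M$. Since $c(M)=c(\ov M)$, we get $N(m,n+1)=P_4(m,n)$.

Next, fix $j$, and count the MDS codes $C$ in $\Sh\times G$ such that every $C_z$ is a $j$-row or a block. Let $Y$ be the set where $\tau_j$ is even; it consists of two $j$-lines. Such a code lies in $T=(Y\times M)\cup(\ov Y\times\ov M)$ for exactly one set $M$. This set is the union of the two disjoint MDS codes $\{z\mid(x,z)\in C\}$, $x\in\{0,e_j\}$, so it is a bipartite \MM{} code. Conversely, for each bipartite \MM{} code $M$, the code $T$ is bipartite and has $4c(M)$ components, and all MDS codes in $T$ are of the required kind. So their number is $P_{16}(m,n)$.

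By Lemma~\ref{l:dir}, every MDS code in $\Sh\times G$ is counted for some $j$. It is counted for all three $j$ if every $C_z$ is a block, and for only one $j$ otherwise. The codes of the former kind correspond to the latin colorings of $G$. This proves the second relation.

Finally, $P_4(m,n)$ equals $8I(m,n)$ plus a polynomial in the other numbers $I(m',n')$ with $m'\le m$, $n'\le n$. So, by induction on $m$, the first relation yields $I(m,\cdot)$ from $N(m,\cdot)$, and then the second yields $N(m+1,\cdot)$.
\end{proof}

\section{The balanced case}\label{s:bal}

If a linear \MM{} code alternates on a box, then it alternates on all parallel boxes. Hence every semilinear \MM{} code alternates on all boxes of some parallel class. In particular, there are at most $3^{m+n}2^{2^d}$ such codes.

\begin{proof}[Proof of Theorem~\ref{th:bal}]
\emph{An example.} As $d\ge3$, there are at least two factors. Let $\ell=\ell_1\otimes\dots\otimes\ell_{m+n}$ be the sign function of a linear code. Each $\ell_i$ alternates in two of the three directions. Choose boxes $P=\prod P_i$ and $\tilde P=\prod\tilde P_i$ on which $\ell$ alternates, such that $P_1\cap\tilde P_1=\emptyset$, and $P_i$, $\tilde P_i$ have different directions for each $i\ge2$. Let $h$ be obtained from $\ell$ by switching both boxes.

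Consider the fibers in the second coordinate. On a fiber that meets $P$, the sign has been changed at exactly one vertex of each line parallel to $\tilde P_2$. So $h$ does not alternate there in the direction of $\tilde P_2$. Symmetrically, on a fiber that meets $\tilde P$, it does not alternate in the direction of $P_2$. Along the third direction, $\ell_2$ is constant. If the second factor is $\Sh$, one sign change on a $4$-cycle cannot make $h$ alternate in this direction. If it is $K$, then $d\ge3$ implies that some fiber meets neither box, and $h$ does not alternate there in this direction. So the code is not semilinear.

Suppose that it is reducible with respect to $G'\times G''$. Then each restriction $h(z',\cdot)$ occurs for at least a quarter of all $z'\in G'$. Write $\ell=\ell'\otimes\ell''$, $P=P'\times P''$, $\tilde P=\tilde P'\times\tilde P''$. We have $P'\ne\tilde P'$ and $P''\neq\tilde P''$, and these four boxes have density at most $\frac14$. Every $h(z',\cdot)$ differs from $\ell'(z')\ell''$ only inside $P''\cup\tilde P''$. For $z'_0\in P'\setminus\tilde P'$, it differs exactly on $P''$. Hence $h(z',\cdot)=h(z'_0,\cdot)$ implies $\ell'(z')=\ell'(z'_0)$ and $z'\in P'$. At most one eighth of all $z'$ satisfy these conditions, a contradiction.

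\emph{The proportion.} Let $T(G)$ be the number of \MM{} codes in $G$, and put $T=T(D(m,n))$. Let $D(m,n)=G'\times G''$, where $G'$ has diameter $d'$. Take a parallel class of boxes $P$ in $G'$, and let $a_P$ be equal to $\pm1$ alternately on $P$ and to $0$ elsewhere. For arbitrary sign functions $h_P$ on $G''$, the sum $\sum_Pa_P\otimes h_P$ is a sign function. Therefore
\[
T\ge T(G'')^{2^{d'}} .
\]
Since $T(K)=6$ and $T(\Sh)=42$, we get $T\ge6^{2^{d-1}}$. So at most $3^{m+n}T^{4/5}$ codes are semilinear.

A reducible code is given by one of at most $2^{m+n}$ splittings with $2\le d'\le d-2$, a latin coloring of $G'$, and a \MM{} code in $K\times G''$. By \eqref{eq:asym}, the number of colorings is at most $2^{2^{d-2}+O(d)}\le2^{O(d)}T^{1/5}$. A code in $K\times G''$ is determined by three of its four layers, so there are at most $T(G'')^3\le T^{3/4}$ of them. Thus at most $2^{O(d)}T^{19/20}$ codes are reducible. Both bounds are $o(T)$.
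\end{proof}

\begin{remark}
The map $\Sh\to K$ that collapses the blocks lifts every \MM{} code of $H(m+n,4)$ to $D(m,n)$. So a classification of the \MM{} codes in the Doob graphs would include that of the frequency hypercubes $F^n(4;2,2)$ studied in \cite{SWLK}.
\end{remark}

\section{Conclusion}

The characterization of the MDS codes in $D(m,n)$ now extends to all unbalanced equitable $2$-partitions with the smallest eigenvalue. The \MH{} codes are all semilinear, and we have counted them exactly, as well as the MDS codes. The partitions with more cells and the same eigenvalues reduce to latin colorings and to the codes $C_g$.

For balanced partitions, the statement ``semilinear or reducible'' is false. The bipartite \MM{} codes come from latin colorings, but we have not classified the non-bipartite ones. As far as we know, that problem is open even for the Hamming graphs.

\begin{thebibliography}{10}

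\bibitem{BCGG} R.~A. Bailey, P.~J. Cameron, A.~L. Gavrilyuk, S.~V. Goryainov, Equitable partitions of Latin-square graphs, \emph{J. Combin. Des.} 27 (2019), 142--160.

\bibitem{Bes} E. Bespalov, On multifold perfect codes and some other completely regular codes in the Doob graphs and quaternary Hamming graphs, arXiv:2312.07109.

\bibitem{BK} E.~A. Bespalov, D.~S. Krotov, Some completely regular codes in Doob graphs, in: \emph{Completely Regular Codes in Distance-Regular Graphs}, Chapman \& Hall, 2025.

\bibitem{K12} D.~S. Krotov, Equitable $[[2,10],[6,6]]$-partitions of the $12$-cube, arXiv:2012.00038.

\bibitem{KB} D.~S. Krotov, E.~A. Bespalov, Distance-$2$ MDS codes and latin colorings in the Doob graphs, \emph{Graphs Combin.} 34 (2018), 1001--1017; arXiv:1510.01429.

\bibitem{KP} D.~S. Krotov, V.~N. Potapov, $n$-Ary quasigroups of order $4$, \emph{SIAM J. Discrete Math.} 23 (2009), 561--570.

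\bibitem{Pot} V.~N. Potapov, On extensions of partial $n$-quasigroups of order $4$, \emph{Siberian Adv. Math.} 22 (2012), 135--151.

\bibitem{PK} V.~N. Potapov, D.~S. Krotov, On the number of $n$-ary quasigroups of finite order, arXiv:0912.5453.

\bibitem{SWLK} M. Shi, S. Wang, X. Li, D.~S. Krotov, On the number of frequency hypercubes $F^n(4;2,2)$, arXiv:2005.10887.

\end{thebibliography}

\end{document}
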